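\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal lifts for Markov chain and process Monte Carlo:\\
what nonreversibility can and cannot achieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
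\maketitle

\begin{abstract}
Many nonreversible Monte Carlo algorithms are lifts: a velocity is attached to a reversible chain or diffusion in order to suppress its random walk behaviour. Lifting can at best reduce the relaxation time to its square root, and this is known to happen for particular algorithms and targets. We determine, up to a universal constant, the smallest $L^2$ relaxation time among all lifts of any lazy reversible chain on a general state space. We do the same for processes of normalised speed with any target on $\R^d$. The answer is a variational formula, obtained from that of the spectral gap by imposing a triangle inequality, and it is achieved under skewed detailed balance. It follows that every nonnegatively curved chain with transition probabilities bounded below admits a square-root speed-up, while some chains without bottlenecks admit no speed-up at all. We also show that on $n$ states $O(\log^2n)$ velocities suffice to come within a factor $O(\log n)$ of the optimum, without increasing any asymptotic variance.
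\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) methods sample from a probability distribution $\pi$ on a space $(\X,\mathscr X)$ by running a Markov chain which leaves $\pi$ invariant. When the transition $P$ is reversible, its speed of convergence in $L^2(\pi)$ is given by a variational formula. That formula is the source of the Peskun--Tierney ordering \cite{Peskun,Tierney}, of Cheeger's inequality \cite{LS} and of the method of canonical paths \cite{Sinclair,DSC}. Reversible chains with small steps move diffusively, however, and much effort has gone into giving them a memory of their direction of travel \cite{Horowitz,Gustafson,DHN,TCV}.

The basic example is due to Diaconis, Holmes and Neal \cite{DHN}. The lazy simple random walk on $\mathbb Z/N\mathbb Z$ relaxes in a time of order $N^2$. Attach to it a velocity $v\in\{-1,1\}$ and use the transition
\[
\hat Pf(x,v)=\tfrac12f(x+v,v)+\tfrac1Nf(x,-v)+\bigl(\tfrac12-\tfrac1N\bigr)f(x,v).
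\]
At equilibrium a single step of the position has the same law as before, yet the relaxation time is now of order $N$. Such a chain is called a \emph{lift} of $P$. Its adjoint is $Q\hat PQ$, where $Q$ reverses the velocity. Andrieu and Livingstone \cite{AL} call this property $(\mu,Q)$-reversibility and show that it allows one to order asymptotic variances as in the reversible scenario. They point out that their ordering says nothing about speed of convergence, which they leave as an open problem. We address the question on which the interest of all these algorithms depends: given $P$, how fast is its best lift?

The closest earlier result is that of Chen, Lov\'asz and Pak \cite{CLP}. On a finite space they characterise the best worst-case mixing time of a lift by a multicommodity flow problem. Up to constants its value lies between $1/\Phi$ and $\log(1/\pi_{\min})/\Phi$, where $\Phi$ is the conductance; see also \cite{JSS,AST}, and \cite{RS} for limits on lifting in continuous spaces. The logarithm is typically at least of the order of the dimension, and on unbounded spaces the worst-case mixing time is usually infinite. Much recent work therefore concerns the $L^2$ relaxation time. Eberle and L\"orler \cite{EL} proved that a lift of a diffusion can at best reduce it to its square root, and called a lift optimal when it does so. Square-root speed-ups are known for convex potentials \cite{CLW,LW,EL} and for specific chains, such as persistent walks on tori \cite{EL2,Dubail}. To the best of our knowledge, no characterisation of the best possible relaxation time has been available.

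Our main result is such a characterisation. Let $\rho(\dd x,\dd y):=\pi(\dd x)P(x,\dd y)$. We prove that, up to a universal constant, the smallest relaxation time of a lift of a lazy reversible transition $P$ is $1/\Lambda(P)$, where
\begin{equation}\label{eq:Lambda}
\Lambda(P):=\inf\Bigl\{\frac{\rho(D)}{\var_\pi(F)}\;:\;F\colon\X\to\R^k,\ D\text{ a pseudometric},\ |F(x)-F(y)|^2\le D(x,y)\text{ for all }x,y\Bigr\}.
\end{equation}
Without the triangle inequality on $D$ this would be twice the spectral gap. On the cycle, the slowest eigenfunction has squared increments of order $N^{-2}$, but a metric dominating its squared differences must give the edges an average length of order $N^{-1}$. This is exactly the gain observed above. The constant depends neither on the size of the space nor on its dimension, and the optimum is achieved within the $(\mu,Q)$-reversible class.

The result is stated and proved in Section \ref{sec:DT}. It gives a Peskun ordering for the best achievable speed, and shows that lifting removes the path length from canonical path bounds. Section \ref{sec:DTex} contains three applications. Nonnegative curvature is enough for a square-root speed-up (Subsection \ref{sub:curv}). Lifted chains of the type introduced in \cite{TCV}, with only $O(\log^2n)$ velocities, are within a factor $O(\log n)$ of optimal on any $n$-point space (Subsection \ref{sub:few}). Conductance, finally, does not determine whether lifting helps (Subsection \ref{sub:cond}). Section \ref{sec:CT} gives the counterpart of \eqref{eq:Lambda} for the class containing kinetic Langevin dynamics, randomised Hamiltonian Monte Carlo and the Zig-Zag process. Section \ref{sec:CTex} applies it to rough potentials and to the random walk Metropolis algorithm.

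Two ideas in the main proof come from elsewhere. Storing a path in the velocity is the construction of \cite{CLP}. On a finite space \eqref{eq:Lambda} is a semidefinite program, whose dual is a spectral form of the expander flows of Arora, Rao and Vazirani \cite{ARV}. The main new step shows that the lengths of the paths and the load on their endpoints can both be controlled at a constant cost. Our lifts are built from global information on $P$, so the results describe what is possible and do not supply an efficient general purpose algorithm.

We use the following notation. For a probability distribution $\mu$ we write $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the inner product and norm of $L^2(\mu)$, and $L^2_0(\mu)$ for the centred functions. The Euclidean norm is $|\cdot|$, and $\var_\pi(F):=\pi(|F-\pi(F)|^2)$. A function on $\X$ is identified with a function on $\X\times\V$ in the obvious way. The letters $c,C$ denote positive universal constants which may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. The main results we quote are stated in Appendix \ref{app:quoted}.

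\section{Discrete time scenario -- general results}\label{sec:DT}

\subsection{Lifts and the metric gap}

Our standing assumption is the following.
\begin{itemize}
\item[(\textbf{A1})] The space $(\X,\mathscr X)$ is standard Borel and $\pi$ is not a point mass. The transition $P$ is $\pi$-reversible and lazy, that is $P(x,\{x\})\ge1/2$ for all $x$.
\end{itemize}

\begin{defn}
Let $\V$ be a standard Borel space and $\hat P$ a Markov transition on $E:=\X\times\V$ with invariant distribution $\mu$. Let $Z_t=(X_t,V_t)$ be the corresponding stationary chain. We call $\hat P$ a \emph{lift} of $P$ if $(X_0,X_1)\sim\rho$. The lift is \emph{$(\mu,Q)$-reversible} if $\hat P^*=Q\hat PQ$, where $Qf=f\circ\xi$ for a $\mu$-preserving involution $\xi$ of $E$ which does not change $x$.
\end{defn}

The \emph{relaxation time} of $\hat P$ is
\[
\tau(\hat P):=\inf\bigl\{t\ge1:\ \|\hat P^tf\|_\mu\le e^{-1}\|f\|_\mu\text{ for all }f\in L^2_0(\mu)\bigr\},
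\]
and $\tau_\star(P)$ denotes its infimum over all lifts of $P$. Note that $f$ is allowed to depend on the velocity. For a given lift and $f\in L^2(\pi)$ we write
\[
\psi_f(t):=\E\bigl[|f(X_0)-f(X_t)|^2\bigr],
\]
and use the same notation for vector valued functions.

\begin{defn}
The \emph{metric gap} $\Lambda(P)$ is the infimum in \eqref{eq:Lambda}. It is taken over all $k\ge1$, all measurable $F$ with $0<\var_\pi(F)<\infty$ and all measurable pseudometrics $D$. We call such a pair $(F,D)$ \emph{admissible}.
\end{defn}

\begin{rem}\label{rem:basic}
Let $\Gap(P)$ be the spectral gap, so that $\tau(P)\asymp1/\Gap(P)$ under (A1). Let $\Phi:=\inf_{0<\pi(A)\le1/2}\rho(A\times A^c)/\pi(A)$, which is at most $1/2$. Then
\begin{equation}\label{eq:sandwich}
2\,\Gap(P)\le\Lambda(P)\le4\Phi\le C\sqrt{\Gap(P)}.
\end{equation}
The first inequality is the Poincar\'e inequality for each coordinate of $F$. For the second, take $F$ to be the indicator of $A$ and $D(x,y)=|F(x)-F(y)|$. The third is Cheeger's inequality \cite{LS}.
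\end{rem}

\subsection{The optimal relaxation time}

\begin{thm}\label{thm:main}
There is a universal constant $C$ such that, under (A1),
\[
\frac1{\Lambda(P)}\le\tau_\star(P)\le\frac C{\Lambda(P)}.
\]
When $\Lambda(P)>0$ the upper bound is achieved by a $(\mu,Q)$-reversible lift.
\end{thm}

In particular a square-root speed-up is possible if and only if $\Lambda(P)\asymp\sqrt{\Gap(P)}$, and the gain is bounded if and only if $\Lambda(P)\asymp\Gap(P)$. The same time scale governs ergodic averages, even if the Markov property is given up.

\begin{cor}\label{cor:averages}
Assume (A1). For a stationary sequence $(X_t)$ with $(X_0,X_1)\sim\rho$, let $v_t$ be the supremum of $\var\bigl(t^{-1}\sum_{s=0}^{t-1}f(X_s)\bigr)$ over all $f$ with $\var_\pi(f)=1$. Then $v_t\ge1-t\Lambda(P)/6$ for all $t\geq1$. For the lift of Theorem \ref{thm:main}, $v_t\le C/(t\Lambda(P))$ for all $t\ge1$.
\end{cor}

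\begin{cor}\label{cor:comparison}
Assume (A1), and let $P'$ be $\pi$-reversible with $\rho':=\pi\otimes P'$. Suppose that there is a random finite path $(\omega_0,\dots,\omega_N)$ with $(\omega_0,\omega_N)\sim\rho'$ such that
\[
\E\sum_{t=1}^N\mathbb I\{(\omega_{t-1},\omega_t)\in B\}\le K\rho(B)
\]
for every measurable $B\subset\X^2$ disjoint from the diagonal. Then $\Lambda(P')\le K\Lambda(P)$. In particular:
\begin{enumerate}
\item if $P'$ is lazy and $P(x,A\setminus\{x\})\ge P'(x,A\setminus\{x\})$ for all $x$ and $A$, then $\tau_\star(P)\le C\tau_\star(P')$;
\item if $\rho'=\pi\otimes\pi$, then $\tau_\star(P)\le CK$.
\end{enumerate}
\end{cor}

The corresponding reversible bounds \cite{Sinclair,DSC} involve the product of the congestion $K$ and the length of the paths. Here the length has disappeared. For instance, the canonical paths of \cite{JS} for uniform matchings in a graph with $m$ edges have $K=O(m)$. That chain therefore has a lift with relaxation time $O(m)$ on every graph.

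We first prove the lower bound and the corollaries.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $(F,D)$ be admissible. By the triangle inequality and stationarity,
\begin{equation}\label{eq:lower1}
\psi_F(t)\le\E D(X_0,X_t)\le t\rho(D).
\end{equation}
If $\|\hat P^tf\|_\mu\le e^{-1}\|f\|_\mu$ on $L^2_0(\mu)$, then applying this to the centred coordinates of $F$ gives
\begin{equation}\label{eq:lower2}
\psi_F(t)\ge2(1-e^{-1})\var_\pi(F)\ge\var_\pi(F).
\end{equation}
Hence $t\ge\var_\pi(F)/\rho(D)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:averages} and \ref{cor:comparison}]
The inequality \eqref{eq:lower1} holds for any stationary sequence. With $\bar F_t:=t^{-1}\sum_{s<t}F(X_s)$ it gives
\[
(1-v_t)\var_\pi(F)\le\var_\pi(F)-\E|\bar F_t-\pi(F)|^2=\frac1{2t^2}\sum_{s,s'<t}\psi_F(|s-s'|)\le\frac t6\rho(D).
\]
For a lift with relaxation time $\tau$ we have $v_t\le2t^{-1}\sum_{s\ge0}e^{-\lfloor s/\tau\rfloor}\le4\tau/t$. This proves Corollary \ref{cor:averages}.

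In Corollary \ref{cor:comparison} the triangle inequality along the path gives $\rho'(D)\le K\rho(D)$ for every pseudometric $D$. For the first special case take $N=K=1$. For the second, note that $(\pi\otimes\pi)(D)\ge2\var_\pi(F)$ for admissible $(F,D)$.
\end{proof}

\subsection{Construction of an optimal lift}

The upper bound rests on three lemmas. The first shows that it is enough to find a lift under which functions of the position vary by the right amount. Occasional refreshment of the velocity then gives convergence on the whole of $L^2(\mu)$.

\begin{lem}\label{lem:refresh}
Let $\Theta$ be a $(\mu,Q)$-reversible lift of $P$. Suppose that for an integer $T\ge1$ and some $\delta\in(0,1]$ its stationary chain satisfies
\begin{equation}\label{eq:decorr}
\frac1T\sum_{t=1}^T\psi_f(2t)\ge\delta\,\var_\pi(f)\qquad\text{for all }f\in L^2(\pi).
\end{equation}
Let $\Pi$ be the transition which keeps $x$ and redraws $v$ from its conditional law under $\mu$, and let $R:=(1-p)\Id+p\Pi$ with $p:=1/(4T)$. Then $\hat P:=R\Theta R$ is a $(\mu,Q)$-reversible lift of $P$ and $\tau(\hat P)\le502\,T/\delta$.
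\end{lem}

\begin{proof}
The operator $R$ is self-adjoint, commutes with $Q$ and fixes functions of $x$. This gives the first claim. Let $f\in L^2_0(\mu)$ and put
\[
f_k:=\hat P^kf,\qquad g_k:=\Pi f_k,\qquad e_k:=\|f_k-g_k\|_\mu,\qquad\Delta:=\|f\|_\mu^2-\|f_{2T}\|_\mu^2.
\]
Since $\|f_{k+1}\|_\mu^2\le\|Rf_k\|_\mu^2\le\|f_k\|_\mu^2-pe_k^2$, we have $\sum_{k<2T}e_k^2\le4T\Delta$. Fix $k<T$ such that $e_k^2\le4\Delta$.

Let $1\le t\le T$. Because $f_{k+t}=\hat P^tf_k$,
\[
\int\mu(\dd z)\hat P^t(z,\dd z')\,[f_k(z')-f_{k+t}(z)]^2=\|f_k\|_\mu^2-\|f_{k+t}\|_\mu^2\le\Delta.
\]
As kernels, $\hat P^t\ge(1-p)^{2t}\Theta^t\ge\frac12\Theta^t$. The stationary chain of transition $\Theta$ therefore satisfies $\E[f_k(Z_t)-f_{k+t}(Z_0)]^2\le2\Delta$, and so
\[
\E[g_k(X_t)-g_{k+t}(X_0)]^2\le3(e_k^2+2\Delta+e_{k+t}^2)\le18\Delta+3e_{k+t}^2.
\]
The pair $(X_0,X_t)$ is exchangeable, since $(\Theta^t)^*=Q\Theta^tQ$ and $Q$ fixes functions of $x$. Hence the same bound holds for $\E[g_k(X_0)-g_{k+t}(X_t)]^2$. By stationarity it also holds for $\E[g_k(X_{2t})-g_{k+t}(X_t)]^2$. Combining the two, $\psi_{g_k}(2t)\le72\Delta+12e_{k+t}^2$.

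Averaging over $t$ and using \eqref{eq:decorr} gives $\delta\|g_k\|_\mu^2\le120\Delta$. Thus
\[
\|f_{2T}\|_\mu^2\le\|g_k\|_\mu^2+e_k^2\le124\Delta/\delta,
\]
that is $\|\hat P^{2T}f\|_\mu^2\le(1+\delta/124)^{-1}\|f\|_\mu^2$. As $\log(1+\delta/124)\ge\delta/125$, it suffices to iterate this $\lceil250/\delta\rceil$ times.
\end{proof}

The second lemma turns an approximately admissible pair into an admissible one. It is a variant of Minty's extension theorem for H\"older maps \cite{Minty}.

\begin{lem}\label{lem:extend}
Let $F\colon\X\to\R^k$ be bounded, $w\colon\X\to[0,\infty)$ and $D$ a pseudometric, such that
\begin{equation}\label{eq:approx}
|F(x)-F(y)|^2\le D(x,y)+w(x)+w(y)\qquad\text{for all }x,y.
\end{equation}
Let $\tilde F(x)$ be the minimiser over $u\in\R^k$ of
\[
\phi_x(u):=\sup_{y\in\X}\bigl\{|u-F(y)|^2-w(y)-D(x,y)\bigr\}.
\]
Then $|\tilde F(x)-\tilde F(y)|^2\le D(x,y)$ and $|\tilde F(x)-F(x)|^2\le w(x)$ for all $x,y$. If $x\mapsto\phi_x(u)$ is measurable for each $u$, then so is $\tilde F$.
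\end{lem}

\begin{proof}
The function $\phi_x(u)-|u|^2$ is finite and convex in $u$. The minimiser therefore exists and is unique, and
\begin{equation}\label{eq:strong}
|u-\tilde F(x)|^2\le\phi_x(u)-\phi_x(\tilde F(x))\qquad\text{for all }u.
\end{equation}
By the triangle inequality $|\phi_x-\phi_y|\le D(x,y)$. Apply \eqref{eq:strong} with $u=\tilde F(y)$, exchange $x$ and $y$, and add. This gives the first inequality.

Next, $\phi_x(F(x))\le w(x)$ by \eqref{eq:approx}, while the choice $y=x$ in the supremum gives $\phi_x(\tilde F(x))\ge|\tilde F(x)-F(x)|^2-w(x)$. The second inequality follows from \eqref{eq:strong} with $u=F(x)$. Finally, \eqref{eq:strong} shows that $\tilde F$ is a limit of approximate minimisers chosen in a countable dense set, which gives measurability.
\end{proof}

All the statements of Theorem \ref{thm:main} are invariant under Borel isomorphisms, so from now on we take $\X$ to be a compact metric space. Fix an integer $M\ge1$. To a path $\omega=(\omega_0,\dots,\omega_M)\in\Omega:=\X^{M+1}$ we associate a loop $\gamma^\omega$ indexed by $\mathbb Z/4M\mathbb Z$. For $0\le s\le M$,
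\[
\gamma^\omega_s=\omega_0,\qquad\gamma^\omega_{M+s}=\omega_s,\qquad\gamma^\omega_{2M+s}=\omega_M,\qquad\gamma^\omega_{3M+s}=\omega_{M-s}.
\]
The loop waits at one end of the path, travels to the other end, waits there and returns. Let $\rho_\omega$ be the law of $(\gamma^\omega_S,\gamma^\omega_{S+1})$ for $S$ uniform. It is symmetric, and for symmetric $\ell\colon\X^2\to\R$,
\[
\rho_\omega(\ell)=\frac14\ell(\omega_0,\omega_0)+\frac14\ell(\omega_M,\omega_M)+\frac1{2M}\sum_{t=1}^M\ell(\omega_{t-1},\omega_t).
\]
The third lemma shows that any obstruction to the existence of suitable loops is detected by $\Lambda(P)$.

\begin{lem}\label{lem:dual}
Let $F\colon\X\to\R^k$ be continuous with $\var_\pi(F)=1$. Let $\ell\ge0$ be continuous and symmetric with $\rho(\ell)\le1/8$. If $|F(\omega_0)-F(\omega_M)|^2\le\rho_\omega(\ell)$ for all $\omega\in\Omega$, then $\Lambda(P)\le78/M$.
\end{lem}

\begin{proof}
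We may assume $\pi(F)=0$. Define
\[
w(x):=\ell(x,x),\qquad h:=2|F|^2+\tfrac32w,\qquad\ell'(x,y):=\tfrac4M\bigl[\ell(x,y)+h(x)+h(y)\bigr].
\]
Laziness gives $\pi(w)\le2\rho(\ell)\le1/4$, and hence $\rho(\ell')\le39/(2M)$. Let $D(x,y)$ be the infimum of $\sum_{t=1}^j\ell'(\omega_{t-1},\omega_t)$ over all paths from $\omega_0=x$ to $\omega_j=y$, of any length $j\ge0$. This is a pseudometric and $D\le\ell'$. We claim that \eqref{eq:approx} holds.

Consider a path from $x$ to $y$ with $j\le M$ steps, and extend it by $M-j$ repetitions of $y$. The hypothesis gives
\begin{equation}\label{eq:short}
|F(x)-F(y)|^2\le\frac14w(x)+\frac34w(y)+\frac1{2M}\sum_{t=1}^j\ell(\omega_{t-1},\omega_t),
\end{equation}
which is at most $w(x)+w(y)+\sum_{t=1}^j\ell'(\omega_{t-1},\omega_t)$.

Now consider a path with $j>M$ steps. For $1\le t\le M$, apply \eqref{eq:short} to its first $t$ steps:
\[
|F(x)|^2\le2|F(\omega_t)|^2+2|F(x)-F(\omega_t)|^2\le\frac12w(x)+h(\omega_t)+\frac1M\sum_{s=1}^M\ell(\omega_{s-1},\omega_s).
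\]
Averaging over $t$ gives $|F(x)|^2\le\frac12w(x)+\frac14\sum_{t=1}^j\ell'(\omega_{t-1},\omega_t)$. The reversed path gives the same bound with $y$ in place of $x$. Since $|F(x)-F(y)|^2\le2|F(x)|^2+2|F(y)|^2$, the claim follows.

The infimum $D^+$ over paths with $j\ge1$ is upper semicontinuous, being an infimum of continuous functions, and $D=D^+$ off the diagonal. So $D$ is measurable. Moreover $x\mapsto\phi_x(u)$ is the maximum of the continuous function $|u-F(x)|^2-w(x)$ and of the lower semicontinuous function obtained by using $D^+$ in the supremum. Lemma \ref{lem:extend} thus provides a measurable $\tilde F$ with $|\tilde F(x)-\tilde F(y)|^2\le D(x,y)$ and $\pi(|\tilde F-F|^2)\le1/4$. Hence $\var_\pi(\tilde F)\ge1/4$ and $\Lambda(P)\le4\rho(\ell')\le78/M$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Assume $\Lambda:=\Lambda(P)>0$ and take $M:=\lfloor78/\Lambda\rfloor+1$. Since $\Lambda\le2$ we have $M\le80/\Lambda$.

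\emph{Step 1: a measure on paths.} For $\Xi\in\mathbf C(\Omega)$ define
\[
\mathsf p(\Xi):=\inf\bigl\{\rho(\ell):\ \ell\ge0\text{ continuous and symmetric},\ \Xi(\omega)\le\rho_\omega(\ell)\text{ for all }\omega\bigr\}.
\]
This functional is finite and sublinear. Let $\mathcal C$ be the set of functions $\omega\mapsto|F(\omega_0)-F(\omega_M)|^2$, where $F$ is continuous with values in some $\R^k$ and $\var_\pi(F)=1$. It is convex, as one sees by concatenating $\sqrt\lambda F$ and $\sqrt{1-\lambda}F'$. By Lemma \ref{lem:dual}, $\mathsf p\ge1/8$ on $\mathcal C$.

The Mazur--Orlicz theorem (Theorem \ref{q:MO}) gives a linear functional $\varphi\le\mathsf p$ with $\varphi\ge1/8$ on $\mathcal C$. Since $\mathsf p(\Xi)=0$ when $\Xi\le0$, the functional $\varphi$ is positive, and is therefore a finite measure on $\Omega$. Applying $\varphi\le\mathsf p$ to $\omega\mapsto\rho_\omega(\ell)$ gives the first of the inequalities
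\begin{equation}\label{eq:flow}
\int\rho_\omega\,\varphi(\dd\omega)\le\rho,\qquad\int[f(\omega_0)-f(\omega_M)]^2\varphi(\dd\omega)\ge\frac18\var_\pi(f),
\end{equation}
because both of its sides are symmetric measures. The second holds for all continuous $f$.

\emph{Step 2: a deterministic lift.} Let $E$ be the space of loops $z\colon\mathbb Z/4M\mathbb Z\to\X$. The position is $z_0$ and the remaining coordinates form the velocity. Let $\mu$ be the sum of two measures. The first is the integral against $\varphi$ of the law of a uniformly rotated copy of $\gamma^\omega$. The second is the image of the symmetric measure $\rho-\int\rho_\omega\,\varphi(\dd\omega)$ under $(x,y)\mapsto(x,y,x,y,\dots)$.

Under $\mu$ the pair $(z_0,z_1)$ has law $\rho$, so $\mu$ is a probability distribution. It is invariant under rotations. It is also invariant under the reflection $(\xi z)_s:=z_{-s}$, because $\gamma^\omega_{M-s}=\gamma^\omega_s$ for all $s$. Let $\Theta$ be the rotation by one step. Then $\Theta^*=\Theta^{-1}=Q\Theta Q$, so $\Theta$ is a $(\mu,Q)$-reversible lift of $P$.

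\emph{Step 3: refreshment.} Let $M\le2t\le2M$. For $2M-2t\le s\le M$ we have $(\gamma^\omega_s,\gamma^\omega_{s+2t})=(\omega_0,\omega_M)$, and adding $2M$ to $s$ gives $(\omega_M,\omega_0)$. These values make up a proportion at least $(2t-M)/(2M)$ of all $s$. Since $\sum_{t=1}^M(2t-M)_+\ge M^2/4$, we obtain from \eqref{eq:flow} that
\[
\frac1M\sum_{t=1}^M\psi_f(2t)\ge\frac18\int[f(\omega_0)-f(\omega_M)]^2\varphi(\dd\omega)\ge\frac1{64}\var_\pi(f).
\]
The inequality between the outer terms extends from continuous $f$ to $L^2(\pi)$ by density. Lemma \ref{lem:refresh} with $T=M$ and $\delta=1/64$ completes the proof.
\end{proof}

\begin{rem}
The proof gives $C=3\times10^6$, which we have not tried to optimise. The lift has the same form as randomised Hamiltonian Monte Carlo: a deterministic time-reversible motion, interrupted by refreshments at a rate of order $\Lambda(P)$.
\end{rem}

\section{Discrete time scenario -- examples}\label{sec:DTex}

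Theorem \ref{thm:main} reduces the existence of a fast lift to an inequality for metrics. This can often be proved without any idea of what the lift should look like.

\subsection{Nonnegatively curved chains}\label{sub:curv}

Let $\|\cdot\|_{\rm tv}$ denote the total variation distance, normalised to be at most one. Let $\theta(t)$ be the $\rho$-essential supremum of $(x,y)\mapsto\|P^t(x,\cdot)-P^t(y,\cdot)\|_{\rm tv}$. It measures how quickly the chain forgets a single step.

\begin{thm}\label{thm:theta}
Assume (A1) and $\tau(P)<\infty$. Then $\tau_\star(P)\le C\sum_{t=0}^{\tau(P)-1}\theta(t)$.
\end{thm}

\begin{proof}
Let $(F,D)$ be admissible with $\rho(D)<\infty$. Put $a_t:=\E D(X_0,X_t)$ for the stationary chain of transition $P$. By the symmetry of $\rho$,
\begin{align*}
a_{t+1}-a_t&=\int\rho(\dd x,\dd y)\int[P^t(y,\dd z)-P^t(x,\dd z)]\,D(x,z)\\
&=\frac12\int\rho(\dd x,\dd y)\int[P^t(y,\dd z)-P^t(x,\dd z)]\,[D(x,z)-D(y,z)]\le\theta(t)\rho(D),
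\end{align*}
where we have used $|D(x,z)-D(y,z)|\le D(x,y)$. By \eqref{eq:lower2}, $\var_\pi(F)\le a_{\tau(P)}$. Hence $1/\Lambda(P)\le\sum_{t<\tau(P)}\theta(t)$, and Theorem \ref{thm:main} applies.
\end{proof}

This is Ledoux's proof of Buser's inequality \cite{Ledoux}, with a metric in place of an indicator function. A related estimate underlies routing by electrical flows \cite{KM}.

Suppose now that $\X$ is finite and $P$ irreducible, and let $p_{\min}$ be the smallest nonzero entry of $P$. The chain has \emph{nonnegative curvature}, in the sense of Ollivier, if $P(x,\cdot)$ and $P(y,\cdot)$ can always be coupled so that the expected graph distance is at most that between $x$ and $y$.

\begin{cor}\label{cor:curv}
If $P$ satisfies (A1) and has nonnegative curvature, then
\[
c\sqrt{\tau(P)}\le\tau_\star(P)\le C\sqrt{\tau(P)/p_{\min}}.
\]
\end{cor}

\begin{proof}
The lower bound follows from \eqref{eq:sandwich}. For the upper bound, Theorem \ref{q:MS} gives $\theta(t)\le C/\sqrt{(t+1)p_{\min}}$.
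\end{proof}

\begin{example}
The corollary covers symmetric random walks on abelian groups, symmetric conjugacy-invariant walks on any finite group, and lazy birth and death chains that are monotone with nonincreasing drift. For the lazy simple random walk on $(\mathbb Z/N\mathbb Z)^d$ it gives $\tau_\star\le CdN$, against $\tau\asymp dN^2$. Here $\Phi\le C/(dN)$, so the dependence on $p_{\min}$ cannot be improved.
\end{example}

\subsection{Lifted Metropolis--Hastings chains with few velocities}\label{sub:few}

The lift of Theorem \ref{thm:main} remembers a whole path, as do those of \cite{CLP,JSS}. The lifts of \cite{TCV}, studied in \cite[Subsection 3.3]{AL}, remember only a sign, and they never increase an asymptotic variance. We show that a small number of such chains can be combined so as to be nearly optimal for any $P$. We write $\var(f,\cdot)$ for the asymptotic variance of the ergodic averages of $f$.

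\begin{thm}\label{thm:few}
Assume (A1), that $\X$ has $n$ points of positive probability, and that $\Phi>0$. There is a $(\mu,Q)$-reversible lift $\hat P$ with $\V=\{1,\dots,k\}\times\{-1,1\}$, and with $\mu$ the product of $\pi$ and the uniform distribution, such that
\[
k\le C\log^2n,\qquad\tau(\hat P)\le C\,\frac{\log n}\Phi\le C\log n\cdot\tau_\star(P),
\]
and $\var(f,\hat P)\le\var(f,P)$ for every $f\in L^2(\pi)$.
\end{thm}

We first describe the building blocks. Let $\beta:=\Phi/2\le1/4$, and let $\sigma\colon\X\to[-1,1]$ satisfy $\pi(\sigma)=0$. For every $A\subset\X$,
\[
\beta\sum_{x\in A}\pi(x)\sigma(x)\le\beta\min\{\pi(A),\pi(A^c)\}\le\rho(A\times A^c).
\]
By the max-flow min-cut theorem there is an antisymmetric $J$ with $|J|\le\rho$ and $\sum_yJ(x,y)=\beta\pi(x)\sigma(x)$. Fix one such $J$ for each $\sigma$, and define $\Theta_\sigma$ on $\X\times\{-1,1\}$ by
\begin{gather*}
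\Theta_\sigma(x,v;y,v):=\frac{\rho(x,y)+vJ(x,y)}{\pi(x)}\qquad(y\ne x),\\
\Theta_\sigma(x,v;x,-v):=\beta[1-v\sigma(x)],\qquad\Theta_\sigma(x,v;x,v):=P(x,x)-\beta.
\end{gather*}
The rows sum to one, the holding probability is at least $1/4$, and
\[
\pi(x)\Theta_\sigma(x,v;y,v')=\pi(y)\Theta_\sigma(y,-v';x,-v).
\]
Hence $\Theta_\sigma$ is a $(\mu,Q)$-reversible lift of $P$, with $Q$ the sign flip. With $T:=\lceil1/\Phi\rceil$, let $A_\sigma(f)$ be the left-hand side of \eqref{eq:decorr} for $\Theta_\sigma$. It is a quadratic form satisfying $0\le A_\sigma(f)\le4\var_\pi(f)$.

\begin{lem}\label{lem:one}
Let $f\colon\X\to\R$, let $m$ be a median of $f$ and put $g:=f-m$. Let $\sigma$ be the sign of $g$ on $\{g\ne0\}$, and on $\{g=0\}$ a constant in $[-1,1]$ chosen so that $\pi(\sigma)=0$. Then $A_\sigma(f)\ge\var_\pi(f)/90$.
\end{lem}

\begin{proof}
The constant exists because $m$ is a median. Let $S:=2T$, so that $1\le\beta S\le3/2$. Put $\bar\psi:=S^{-1}\sum_{t=1}^S\psi_f(t)$ and $W_t:=g(X_t)|g(X_t)|$. By construction,
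\[
\E[V_{t+1}\mid Z_0,\dots,Z_t]=(1-2\beta)V_t+2\beta\sigma(X_t),\qquad\E[W_tV_t]=0.
\]
Distinguishing whether or not $g(X_0)g(X_t)>0$, we see that $W_0\sigma(X_t)\ge g(X_0)^2-2[g(X_0)-g(X_t)]^2$. Therefore
\[
\E[W_0V_S]=\sum_{t=0}^{S-1}2\beta(1-2\beta)^{S-1-t}\,\E[W_0\sigma(X_t)]\ge(1-e^{-2})\|g\|_\pi^2-6\bar\psi.
\]
On the other hand, averaging $\psi_f(S)\le2\psi_f(t)+2\psi_f(S-t)$ over $1\le t\le S$ gives $\psi_f(S)\le4\bar\psi$. By the Cauchy--Schwarz inequality,
\[
\E[W_0V_S]=\E[(W_0-W_S)V_S]\le2\|g\|_\pi\sqrt{\psi_f(S)}\le4\|g\|_\pi\sqrt{\bar\psi}.
\]
Since $1-e^{-2}>5/6$, the two bounds force $\bar\psi\ge\|g\|_\pi^2/36\ge\var_\pi(f)/36$. Finally $\Theta_\sigma\ge\frac14\Id$ as kernels, so $\psi_f(2t-1)\le4\psi_f(2t)$ and $A_\sigma(f)\ge2\bar\psi/5$.
\end{proof}

Thus any one observable can be made to vary on the time scale $1/\Phi$ by means of a single sign. To treat all observables at once we use a random projection, as in the cut-matching game of \cite{KRV} and in \cite{AK}.

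\begin{proof}[Proof of Theorem \ref{thm:few}]
Let $F$ be vector valued with $\var_\pi(F)=1$, and let $f:=\langle F,\zeta\rangle$ for a standard Gaussian vector $\zeta$. The variable $\var_\pi(f)$ has mean $1$ and second moment at most $3$. By the Paley--Zygmund inequality it is at least $1/2$ with probability at least $1/12$. With $u:=2\log(13n^2)$, a union bound shows that
\[
|f(x)-f(y)|^2\le u|F(x)-F(y)|^2\qquad\text{for all }x,y
\]
outside an event of probability at most $1/13$. Some $f$ therefore has both properties, and Lemma \ref{lem:one} gives a $\sigma$ with $A_\sigma(F)\ge\delta_0:=1/(180u)$.

Only finitely many $\sigma$ arise in Lemma \ref{lem:one}. Also, $A_\sigma(F)$ is linear in the Gram matrix of $F$, and the Gram matrices of centred maps of unit variance form a compact convex set. By the minimax theorem there is a random $\sigma$ such that $\E A_\sigma(f)\ge\delta_0\var_\pi(f)$ for all $f$. Take $k:=\lceil32\log n/\delta_0\rceil$ independent copies $\sigma_1,\dots,\sigma_k$. By the matrix Chernoff inequality on $L^2_0(\pi)$ (Theorem \ref{q:Tropp}), with positive probability
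\[
\frac1k\sum_{j=1}^kA_{\sigma_j}(f)\ge\frac{\delta_0}2\var_\pi(f)\qquad\text{for all }f.
\]
Fix such an outcome. Let $\Theta$ keep the label $j$ fixed and act on $(x,v)$ as $\Theta_{\sigma_j}$. Lemma \ref{lem:refresh} gives a lift $\hat P=R\Theta R$ with $\tau(\hat P)\le CT/\delta_0\le C\log n/\Phi$. The comparison with $\tau_\star(P)$ follows from Theorem \ref{thm:main} and \eqref{eq:sandwich}.

For the asymptotic variances we use symmetrisation, as in \cite{AL}. Let $B:=\Id-(\hat P+\hat P^*)/2$, a nonnegative operator. Averaging over the sign $v$ shows that $Ba=(\Id-P)a$ for every function $a$ of the position. For $f\in L^2_0(\pi)$ put $a:=(\Id-P)^{-1}f$ and $b:=(\Id-\hat P)^{-1}f$. Then $\langle b,Bb\rangle_\mu=\langle f,b\rangle_\mu$, and by the Cauchy--Schwarz inequality
\[
\langle f,b\rangle_\mu=\langle a,Bb\rangle_\mu\le\langle f,a\rangle_\pi^{1/2}\langle f,b\rangle_\mu^{1/2}.
\]
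Hence $\var(f,\hat P)=2\langle f,b\rangle_\mu-\|f\|_\pi^2\le2\langle f,a\rangle_\pi-\|f\|_\pi^2=\var(f,P)$.
\end{proof}

\subsection{Links to conductance}\label{sub:cond}

With no restriction on the number of velocities, the logarithm in the conductance bound of \cite{CLP} can be replaced, for the relaxation time, by its square root.

\begin{prop}\label{prop:ARV}
Assume (A1) with $\X$ finite and $\pi_{\min}:=\min_x\pi(x)>0$. Then
\[
\frac1{4\Phi}\le\tau_\star(P)\le C\,\frac{\sqrt{\log(1/\pi_{\min})}}\Phi.
\]
\end{prop}

\begin{proof}
The lower bound follows from \eqref{eq:sandwich}. Replace each $x$ by $n_x:=\lceil\pi(x)/\pi_{\min}\rceil$ copies. Then $\pi(x)\le n_x\pi_{\min}\le2\pi(x)$, and there are $N\le2/\pi_{\min}$ vertices in all. Put capacity $\rho(x,y)$ between the first copies of distinct states $x$ and $y$, and capacity one between copies of the same state. Every set $S$ with $|S|\le N/2$ then has boundary capacity at least $\alpha|S|$, where $\alpha:=\Phi\pi_{\min}/2$.

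Let $m(\cdot,\cdot)$ and $a$ be as in Theorem \ref{q:ARV}. Extend an admissible pair $(F,D)$ to the copies, so that copies of one state are at distance zero. The triangle inequality along the flow, followed by Cheeger's inequality for the weights $m$, gives
\[
\rho(D)\ge\sum_{i<j}m(i,j)|F(i)-F(j)|^2\ge ca\min_u\sum_xn_x|F(x)-u|^2\ge\frac{ca}{\pi_{\min}}\var_\pi(F).
\]
Hence $\Lambda(P)\ge c\Phi/\sqrt{\log N}$.
\end{proof}

It is tempting to conclude that bottlenecks are the only obstacle to acceleration. The next result shows that this is false, even when Cheeger's inequality is tight.

\begin{prop}\label{prop:counter}
For every $\epsilon\in(0,1/2)$ there is a finite chain satisfying (A1) with
\[
\Phi\asymp\sqrt\epsilon\qquad\text{and}\qquad\tau_\star(P)\asymp\tau(P)\asymp1/\epsilon.
\]
\end{prop}

\begin{proof}
We use a quotient of the noisy hypercube, following \cite{KN,KV,DKSV}. Let $N$ be a large prime. On $\{-1,1\}^N$ consider the chain which, with probability $1/2$, does nothing, and otherwise resamples each coordinate independently with probability $\epsilon$. Let $P$ be its image on the set of orbits under cyclic shifts. Then $\Gap(P)\ge\epsilon/2$.

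Let $D$ be $4/N$ times the Hamming distance between orbits, so that $\rho(D)\le\epsilon$. Let $\hat x$ be the unitary discrete Fourier transform of $x$ and put $F(x):=N^{-1/2}(|\hat x_j|)_{0\le j<N}$. This map is shift invariant, and $|F(x)-F(y)|^2\le D(x,y)$ by Parseval's identity. The variables $\hat x_j$ with $j\ne0$ have a common law, of second moment one. It converges to that of a standard complex Gaussian, whose modulus has variance greater than $1/5$. Hence $\Lambda(P)\le5\epsilon$ for $N$ large. By \eqref{eq:sandwich}, $\Lambda(P)\asymp\Gap(P)\asymp\epsilon$ and $\Phi\le C\sqrt\epsilon$.

It remains to bound $\Phi$ from below. Let $r:=1-\epsilon$ and let $A$ be shift invariant, of probability $a\le1/2$. In the notation of Theorem \ref{q:MOO}, $\rho(A\times A^c)=[a-\mathbb S_r(A)]/2$. If $a\le a_0:=4^{-1/\epsilon}$, then $\mathbb S_r(A)\le a^{2/(1+r)}\le a/2$.

Suppose that $a>a_0$, and let $q\le0$ be the Gaussian quantile of order $a$. Write $G'=rG+\sqrt{1-r^2}\,G''$ with $G,G''$ independent standard Gaussians. Given $G\le q$, the event $G\ge q-\sqrt\epsilon$ has probability at least $c\sqrt\epsilon$. On that event $G''>1$ implies $G'>q$. Hence $a-\Gamma_r(a)\ge ca\sqrt\epsilon$.

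For each $k$, the degree-$k$ influences of $A$ are equal by symmetry and sum to at most $k$, so each is at most $k/N$. By Theorem \ref{q:MOO}, for $N$ large enough and all such $A$, we have $\mathbb S_r(A)\le\Gamma_r(a)+ca_0\sqrt\epsilon/2$ with the same constant $c$. Thus $\Phi\ge c\sqrt\epsilon$.
\end{proof}

\section{Continuous time scenario -- general results}\label{sec:CT}

We now take $\X=\R^d$ and let $\pi$ be any probability distribution which is not a point mass. A process can always be accelerated by rescaling time, so its speed must be normalised.

\begin{defn}
A stationary Markov process $Z_t=(X_t,V_t)$ on $\R^d\times\V$, of law $\mu$ at each time, is a \emph{kinetic lift} for $\pi$ if $X_0\sim\pi$, the path $t\mapsto X_t$ is absolutely continuous, and
\begin{equation}\label{eq:speed}
\E\int_0^1\dot X_t^\top G(X_t)\dot X_t\,\dd t\le\pi(\tr G)
\end{equation}
for every continuous field $G$ of positive semidefinite matrices.
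\end{defn}

In words, the conditional second moment matrix of the velocity given the position is at most the identity. Equality holds for kinetic Langevin dynamics, randomised Hamiltonian Monte Carlo, the Zig-Zag process and the Bouncy Particle Sampler with Gaussian velocities. The second-order lifts of \cite{EL} impose equality, up to a normalising factor, whereas we also allow slower motion.

Relaxation times are defined as before, with $t>0$ real, and $\tau_\star(\pi)$ denotes their infimum over all kinetic lifts. For a continuous field $G$ of positive definite matrices, let $D_G$ be the associated Riemannian distance. We put
\[
\Lambda(\pi):=\inf\Bigl\{\frac{\pi(\sqrt{\tr G})}{\var_\pi(F)}\;:\;(F,D_G)\text{ admissible}\Bigr\}.
\]
This is finite, as one sees by taking $G=\Id$ and $F$ a $1$-Lipschitz function with values in $[0,1]$.

\begin{thm}\label{thm:CT}
There is a universal constant $C$ such that, for every $d$ and $\pi$,
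\[
\frac1{\Lambda(\pi)}\le\tau_\star(\pi)\le\frac C{\Lambda(\pi)}.
\]
When $\Lambda(\pi)>0$ the upper bound is achieved by a process whose semigroup satisfies $\hat P_t^*=Q\hat P_tQ$.
\end{thm}

\begin{proof}
\emph{Lower bound.} With $s:=\sqrt{\tr G}$ we have $(\dot X^\top G\dot X)^{1/2}\le\frac12[\dot X^\top(G/s)\dot X+s]$. So \eqref{eq:speed} and stationarity give $\E D_G(X_0,X_t)\le t\,\pi(s)$, and we conclude with \eqref{eq:lower2}.

For the upper bound let $M:=25/\Lambda(\pi)$ and $\Omega:=\mathbf C([0,M],\R^d)$. Consider pairs $(w,G)$ of bounded continuous fields, with $w\ge0$ scalar and $G$ uniformly positive definite. Define
\[
c_{w,G}(\omega):=\frac14w(\omega_0)+\frac14w(\omega_M)+\frac1{2M}\int_0^M\bigl[w(\omega_t)+\dot\omega_t^\top G(\omega_t)\dot\omega_t\bigr]\dd t,
\]
with the value $+\infty$ unless $\omega$ is absolutely continuous. This is lower semicontinuous on $\Omega$ by Tonelli's theorem. For bounded continuous $\Xi\colon\Omega\to\R$ let
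\[
\mathsf p(\Xi):=\inf\{\pi(w+\tr G):\ \Xi\le c_{w,G}\}.
\]
This functional is finite and sublinear, and vanishes when $\Xi\le0$.

\emph{Step 1: the dual estimate.} Let $F$ be bounded and continuous, with $\pi(F)=0$ and $\var_\pi(F)=1$. We claim that $\mathsf p\bigl(|F(\omega_0)-F(\omega_M)|^2\bigr)\ge1/8$. If not, there is a pair with $\pi(w+\tr G)\le1/8$ and $|F(\omega_0)-F(\omega_M)|^2\le c_{w,G}(\omega)$ for all $\omega$.

Let $\omega$ be a path from $x$ to $y$ of duration $t_1$, and abbreviate $e_t:=\dot\omega_t^\top G(\omega_t)\dot\omega_t$. If $t_1\le M$, letting the path rest at $y$ gives
\[
|F(x)-F(y)|^2\le\frac14w(x)+\frac34w(y)+\frac1{2M}\int_0^{t_1}[w(\omega_t)+e_t]\,\dd t.
\]
If $t_1>M$, apply this to the initial segments of duration $t\le M$ and average over $t$, as in Lemma \ref{lem:dual}. With $h:=1+2|F|^2+\frac52w$ we get
\[
|F(x)|^2\le\frac12w(x)+\frac1M\int_0^M[h(\omega_t)+e_t]\,\dd t,
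\]
and likewise for $y$. In both cases
\[
|F(x)-F(y)|^2\le w(x)+w(y)+\frac4M\int_0^{t_1}[h(\omega_t)+e_t]\,\dd t.
\]
Any rectifiable curve can be parametrised so that $e_t=h(\omega_t)$ almost everywhere. The last term is then its length for the metric $G':=64M^{-2}hG$. Hence \eqref{eq:approx} holds with $D=D_{G'}$.

Lemma \ref{lem:extend} gives a map $\tilde F$, continuous because $D_{G'}$ is, such that $(\tilde F,D_{G'})$ is admissible and $\var_\pi(\tilde F)\ge1/4$. Moreover
\[
\pi(\sqrt{\tr G'})\le\frac8M\sqrt{\pi(h)\,\pi(\tr G)}\le\frac6M.
\]
Thus $\Lambda(\pi)\le24/M$, a contradiction.

\emph{Step 2: a measure on paths.} As in the discrete case, Theorem \ref{q:MO} gives a positive linear functional $\varphi\le\mathsf p$ satisfying the second inequality of \eqref{eq:flow} for all bounded continuous $f$. We check that $\varphi$ is tight. Suppose that $|\Xi|\le1$ and that $\Xi$ vanishes on the compact set
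\[
\Bigl\{\omega:\ |\omega_0|\le r+1,\ \int_0^M|\dot\omega_t|^2\dd t\le A\Bigr\}.
\]
Taking $w(x)=4\min\{1,(|x|-r)_+\}$ and $G=(2M/A)\Id$ gives $|\varphi(\Xi)|\le4\pi(|x|>r)+2Md/A$, which is small for $r$ and $A$ large. So $\varphi$ is a finite Borel measure \cite[Section 7.10]{Bogachev}. Approximating $c_{w,G}$ from below by bounded continuous functions yields
\begin{equation}\label{eq:CTflow}
\int c_{w,G}\,\dd\varphi\le\pi(w+\tr G)\qquad\text{for all pairs }(w,G).
\end{equation}

\emph{Step 3: the process.} Define the loops $\gamma^\omega$ as before, now indexed by $\R/4M\mathbb Z$. The quantity $c_{w,G}(\omega)$ is the time average of $w+\dot\gamma^\top G\dot\gamma$ along $\gamma^\omega$. Taking $G=\varepsilon\,\Id$ with $\varepsilon\downarrow0$ in \eqref{eq:CTflow} shows that the occupation measure of the loops under $\varphi$ is at most $\pi$. Let $\mu$ be the integral against $\varphi$ of the law of a uniformly rotated $\gamma^\omega$, completed by constant loops so that $z_0\sim\pi$.

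The rotation flow $\Theta_t$ and the reflection $\xi$ preserve $\mu$. The flow satisfies \eqref{eq:speed}: take $w=0$ in \eqref{eq:CTflow}, and pass to general $G$ by adding $\varepsilon\,\Id$ and truncating. The count of waiting times made in the discrete case gives
\[
\frac1M\int_0^M\psi_f(2t)\,\dd t\ge\frac1{64}\var_\pi(f)\qquad\text{for all }f\in L^2(\pi).
\]

Let $\hat P_t$ be the semigroup of the process which follows this flow, and applies $\Pi$ at the times of an independent Poisson process of rate $1/(2M)$. Refreshment preserves both $\mu$ and the position, so this is a kinetic lift. It satisfies $\hat P_t^*=Q\hat P_tQ$, because its generator is that of $\Theta_t$ plus $(\Pi-\Id)/(2M)$.

In the notation of the proof of Lemma \ref{lem:refresh}, with $T=M$, we now have $\int_0^{2M}e_k^2\,\dd k=M\Delta$. Also $\hat P_t\ge e^{-1/2}\Theta_t\ge\frac12\Theta_t$ for $t\le M$. These are the only two properties of $\hat P$ used in that proof, which therefore applies with integrals in place of sums. The relaxation time is at most $502\cdot64\,M$.
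\end{proof}

\begin{rem}
Let $m$ be the infimum of $\pi(|\nabla f|^2)/\var_\pi(f)$ over bounded continuously differentiable $f$. This is the spectral gap of the overdamped Langevin diffusion. Taking $G=\nabla f\nabla f^\top$ in \eqref{eq:speed} gives $\psi_f(t)\le t^2\pi(|\nabla f|^2)$, and so $\tau_\star(\pi)\ge m^{-1/2}$, which is the barrier of \cite{EL}. By Theorem \ref{thm:CT}, a kinetic lift reaches this barrier up to a constant if and only if $\Lambda(\pi)\asymp\sqrt m$.
\end{rem}

\section{Continuous time scenario -- examples}\label{sec:CTex}

In both examples we use the following result of \cite{CLW}. Suppose that $\pi\propto e^{-U}$, where $U$ is smooth and
\begin{equation}\label{eq:convex}
m\,\Id\le\nabla^2U\le L\,\Id\qquad\text{for some }m>0.
\end{equation}
Then kinetic Langevin dynamics with friction $\sqrt m$ has relaxation time at most $C/\sqrt m$. In particular $\tau_\star(\pi)\le C/\sqrt m$.

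\subsection{Rough potentials}

The accelerated rates of \cite{CLW,LW,EL} depend on a lower bound for the Hessian of the potential. The optimal relaxation time does not: like the spectral gap, it is stable under bounded perturbations.

\begin{prop}
Let $\pi'\propto e^{-W}\pi$, where $W$ is measurable and $\sup W-\inf W\le b$. Then $\tau_\star(\pi')\le Ce^b\tau_\star(\pi)$. In particular, if $\pi$ satisfies \eqref{eq:convex} then $\tau_\star(\pi')\le Ce^b/\sqrt m$.
\end{prop}

\begin{proof}
Let $a:=\inf\dd\pi'/\dd\pi$. Then $\pi'(\sqrt{\tr G})\ge a\,\pi(\sqrt{\tr G})$ and $\var_{\pi'}(F)\le ae^b\var_\pi(F)$. Hence $\Lambda(\pi')\ge e^{-b}\Lambda(\pi)$, and Theorem \ref{thm:CT} applies.
\end{proof}

\subsection{From processes to Metropolis chains}

A fast kinetic lift certifies that a large class of discrete time algorithms can be accelerated. The hypothesis below is the close coupling condition used in conductance arguments \cite{ALPW}.

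\begin{prop}
Let $P$ satisfy (A1) on $\R^d$. Suppose that $\|P(x,\cdot)-P(y,\cdot)\|_{\rm tv}\le1-\epsilon$ whenever $|x-y|\le\delta$. Then
\[
\tau_\star(P)\le\frac C\epsilon\Bigl(1+\frac{\sqrt d}\delta\,\tau_\star(\pi)\Bigr).
\]
\end{prop}

\begin{proof}
Let $(F,D)$ be admissible and put $\ell(x):=\int D(x,z)P(x,\dd z)$, so that $\pi(\ell)=\rho(D)$. Integrate the triangle inequality against the minimum of the measures $P(x,\cdot)$ and $P(y,\cdot)$. This gives $\epsilon D(x,y)\le\ell(x)+\ell(y)$ whenever $|x-y|\le\delta$.

Consider a kinetic lift and a time $t$ exceeding its relaxation time. Mark points along its path at intervals $\delta$ of arc length, starting from a uniform offset, and average over the offset:
\[
\epsilon D(X_0,X_t)\le\ell(X_0)+\ell(X_t)+\frac2\delta\int_0^t\ell(X_s)|\dot X_s|\,\dd s.
\]
We have $|\dot X|\le\frac12(|\dot X|^2/\sqrt d+\sqrt d)$. For scalar fields $G$, \eqref{eq:speed} is an inequality between measures, so it also holds for $G=\ell\,\Id$. The expectation of the integral is therefore at most $t\sqrt d\,\pi(\ell)$. By \eqref{eq:lower2},
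\[
\epsilon\,\var_\pi(F)\le2\bigl(1+t\sqrt d/\delta\bigr)\rho(D),
\]
and we conclude with Theorem \ref{thm:main}.
\end{proof}

\begin{example}
Assume \eqref{eq:convex} and put $\kappa:=L/m$. Let $P$ be the lazy random walk Metropolis transition with Gaussian proposals of covariance $(Ld)^{-1}\Id$. It is shown in \cite{ALPW} that the close coupling condition holds with $\epsilon=c$ and $\delta=c/\sqrt{Ld}$. The relaxation time of $P$ is of order $\kappa d$ in the worst case \cite{ALPW}, and the bound of \cite{Dubail} for a persistent version is of the same order at this step size. The proposition shows that $P$ has a $(\mu,Q)$-reversible lift with relaxation time at most $Cd\sqrt\kappa$.
\end{example}

\section{Conclusion}

The metric gap plays for the best lift the r\^ole that the spectral gap plays for a reversible chain. It gives the speed of convergence up to a universal constant, it is monotone in the Peskun order, and it can be estimated by paths, couplings and perturbation. In addition, no more than a constant factor is lost by restricting attention to $(\mu,Q)$-reversible algorithms.

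Several questions remain. Our results compare optimal lifts, and do not order the speeds of two given ones. We do not know how far the logarithms in Theorem \ref{thm:few} can be reduced, nor whether the factor $d$ in the last example can be replaced by $\sqrt d$. The most important question is algorithmic: for which targets can a lift with relaxation time close to $1/\Lambda$ be simulated using only local information on $\pi$?

\appendix

\section{Results quoted from the literature}\label{app:quoted}

\begin{thm}[Mazur and Orlicz \cite{MO}]\label{q:MO}
Let $\mathsf p$ be a real valued sublinear functional on a real vector space, and $\mathcal C$ a nonempty convex subset. There is a linear functional $\varphi\le\mathsf p$ such that $\inf_{\mathcal C}\varphi=\inf_{\mathcal C}\mathsf p$.
\end{thm}

\begin{thm}[M\"unch and Salez \cite{MS}]\label{q:MS}
Let $P$ be a lazy irreducible transition with nonnegative curvature on a finite set. If $P(x,y)>0$ then, for all $t\ge0$,
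\[
\|P^t(x,\cdot)-P^t(y,\cdot)\|_{\rm tv}\le C/\sqrt{(t+1)p_{\min}}.
\]
\end{thm}

\begin{thm}[Tropp \cite{Tropp}]\label{q:Tropp}
Let $A_1,\dots,A_k$ be independent and identically distributed symmetric $N\times N$ matrices with $0\le A_j\le b\,\Id$ and $\E A_j\ge\delta\,\Id$. The probability that $k^{-1}\sum_jA_j$ has an eigenvalue below $\delta/2$ is at most $N\exp(-k\delta/(8b))$.
\end{thm}

\begin{thm}[Arora, Rao and Vazirani \cite{ARV}; see also \cite{AHK}]\label{q:ARV}
Consider a graph on $N\ge2$ vertices with edge capacities, in which every set $S$ with $|S|\le N/2$ has boundary capacity at least $\alpha|S|$. There are $a\ge c\alpha/\sqrt{\log N}$ and symmetric demands $m(i,j)\ge0$ which can be routed simultaneously within the capacities, such that $\sum_jm(i,j)\le a$ for all $i$, and $\sum_{i\in S,j\notin S}m(i,j)\ge ca|S|$ whenever $|S|\le N/2$.
\end{thm}

For the last statement let $r\in(0,1)$, and let $A\subset\{-1,1\}^N$ have probability $a$. Write $\mathbb S_r(A):=\mathbb P(x\in A,\,y\in A)$, where $x$ is uniform and $y$ is obtained from $x$ by resampling each coordinate with probability $1-r$. Write $\Gamma_r(a):=\mathbb P(G\le q,\,G'\le q)$, where $G,G'$ are standard Gaussians of correlation $r$ and $\mathbb P(G\le q)=a$. The degree-$k$ influence of coordinate $i$ is the sum of the squared Fourier--Walsh coefficients of the indicator of $A$, over the sets of size at most $k$ which contain $i$.

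\begin{thm}[Hypercontractivity \cite{OD}; Mossel, O'Donnell and Oleszkiewicz \cite{MOO}]\label{q:MOO}
We always have $\mathbb S_r(A)\le a^{2/(1+r)}$. Moreover, for every $\eta>0$ there are $k$ and $\eta'>0$, depending only on $r$ and $\eta$, such that $\mathbb S_r(A)\le\Gamma_r(a)+\eta$ whenever all degree-$k$ influences of $A$ are at most $\eta'$.
\end{thm}

\end{document}
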